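\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=9in,width=6.5in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Var}{Var}

\title{Degree second moments and negative correlation:\\
Short proofs for minimal and uniform spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main results of Tang and Zhang on random spanning trees. For the minimal spanning tree of a large complete graph, negative correlation of non-adjacent edges follows from a symmetry and a union bound. For the uniform spanning tree of a regular graph, we show that the second moment of the degree of a uniform vertex is less than $6$ by writing it as a squared mean, which is less than $4$, plus two variances, each less than $1$. A single test function shows that $6$ is optimal. The proofs need no local limit, coalescent estimate, matroid polytope or Laplacian expansion.
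\end{abstract}

\section{Introduction and main results}

A spanning tree has a fixed number of edges, so the edges of a random spanning tree compete with one another. Pairwise negative correlation is the most basic way to express this. Throughout, $G=(V,E)$ is a finite, connected, simple graph with $n\ge2$ vertices. A random spanning tree $T$ of $G$ has the \emph{pairwise negative correlation} (p-NC) property if
\begin{equation}\label{eq:pNC}
\bbP[e,f\in T]\le \bbP[e\in T]\,\bbP[f\in T]
\end{equation}
for all distinct $e,f\in E$. We write $\deg(x;T)$ for the degree of $x$ in $T$. Tang and Zhang \cite{TZ} related \eqref{eq:pNC} to the second moment of this degree and obtained three theorems, one on the minimal spanning tree and two on the uniform spanning tree. We reprove all three.

\subsection{Minimal spanning tree}

Give the edges independent weights, uniform on $(0,1)$. The \emph{minimal spanning tree} (MST) is the almost surely unique spanning tree of least total weight. On some graphs it violates \eqref{eq:pNC}, as Lyons, Peres and Schramm \cite[Section 5]{LPS} showed. The first result concerns complete graphs.

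\begin{theorem}[{\cite[Theorem 1.1]{TZ}}]\label{thm:MST}
There is an $n_0$ such that, for every $n\ge n_0$, the MST of $K_n$ satisfies \eqref{eq:pNC} for all non-adjacent edges $e,f$.
\end{theorem}

The original proof passes to the wired minimal spanning forest of the Poisson weighted infinite tree, where the second moment of the root degree is $10-4\zeta(3)$. This value can also be obtained from work of Aldous \cite{Aldous} or of Makowiec \cite{Makowiec}. The work closest to ours is that of Gupta \cite{Gupta}, who used the multiplicative coalescent to prove the stronger result that the MST of $K_n$ has the p-NC property for every $n\ge3$. Our argument proves Theorem~\ref{thm:MST} as stated, and it does not recover the non-adjacent case for small $n$; see Remark~\ref{rem:Gupta}.

\subsection{Uniform spanning tree}

The \emph{uniform spanning tree} (UST) is chosen uniformly from all spanning trees of $G$. Nachmias and Peres \cite{NP} asked whether the UST degree of a typical vertex has a second moment bounded uniformly over regular graphs. Tang and Zhang showed that it does, and found the best constant.

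\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{TZ}}]\label{thm:UST}
Let $T$ be the UST of a finite, connected, simple, regular graph, and let $X$ be a uniform vertex independent of $T$. Then
\[
\bbE\big[\deg(X;T)^2\big]<6 .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{TZ}}]\label{thm:sharp}
Theorem~\ref{thm:UST} is false with any smaller constant in place of $6$.
\end{theorem}

The only earlier proof of the constant $6$ that we know is the one in \cite{TZ}. It expands the three effective resistances of a random two-edge path, and controls a mixed moment by Edmonds' matroid polytope theorem. Optimality is shown there by expanding the pseudoinverse of a Laplacian.

\subsection{Proof ideas and paper organization}

\noindent\textbf{The MST on the complete graph.}
By the double counting of \cite{TZ}, it is enough to show that the MST has on average at least $3n/2$ pairs of adjacent edges. Kruskal's algorithm forms exactly $n-2$ components other than single vertices and the whole tree. By symmetry, one of size $s$ accounts for $2-2/s$ adjacent pairs on average. A union bound shows that the expected number of size $s$ is at most $(1+o(1))n/s^2$. The theorem thus comes down to $\sum_{s\ge2}s^{-3}<1/4$.

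The formula for the number of adjacent pairs is equivalent to an identity of Gupta, and the union bound is a version of the tree count behind Frieze's $\zeta(3)$ theorem \cite{Frieze}. The simplification is that both steps look at one fixed vertex set at a time. We therefore need none of the merger law, the rearrangement over the merger history, or the convexity inequality used in \cite{Gupta}.

\medskip
\noindent\textbf{The upper bound for the UST.}
Let $m(x)=\bbE[\deg(x;T)]$. We decompose the second moment as
\begin{equation}\label{eq:split}
\bbE\big[\deg(X;T)^2\big]
=\big(\bbE[m(X)]\big)^2+\bbE\big[\Var\big(\deg(X;T)\mid X\big)\big]+\Var\big(m(X)\big),
\end{equation}
and bound the three terms by $4$, $1$ and $1$. The second bound is Kirchhoff's node law followed by Cauchy--Schwarz. For the third, we subtract $2/(d+1)$ from each edge probability, where $d$ is the degree, as in \cite{NP,TZ}. In place of Edmonds' theorem we use only that a tree has at most $|S|$ edges inside $S$, for one set $S$.

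\medskip
\noindent\textbf{The sharp constant.}
We keep the graphs constructed in \cite{TZ}, but estimate no resistances in them. A test function shows that \emph{every} vertex of \emph{every} connected $d$-regular graph has second moment at least $5-O(1/d)$. One vertex incident to $d$ bridges, in a graph with about $d^2$ vertices, adds the last unit.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:relation} contains the double counting, and Section~\ref{sec:MST} proves Theorem~\ref{thm:MST}. Section~\ref{sec:UST}, which can be read independently, proves Theorems~\ref{thm:UST} and~\ref{thm:sharp}.

\section{From adjacent pairs to pairwise negative correlation}\label{sec:relation}

The number of unordered pairs of adjacent edges in $T$ is
\[
W=\sum_{x\in V}\binom{\deg(x;T)}2 .
\]
The following lemma restates part of \cite[Corollary 2.4]{TZ} in terms of $W$.

\begin{lemma}\label{lem:reduction}
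Let $T$ be the MST of $K_n$, with $n\ge4$. Then \eqref{eq:pNC} holds for non-adjacent edges if and only if $\bbE[W]\ge\frac3n\binom{n-1}2$. In particular, it holds if $\bbE[W]\ge 3n/2$.
\end{lemma}

\begin{proof}
By symmetry, each edge lies in $T$ with probability $(n-1)/\binom n2=2/n$. The graph $K_n$ has $\frac{n(n-3)}4\binom{n-1}2$ unordered pairs of non-adjacent edges, and each lies in $T$ with the same probability $p$. Since $T$ contains $\binom{n-1}2-W$ of these pairs,
\[
\frac{n(n-3)}4\binom{n-1}2\,p=\binom{n-1}2-\bbE[W].
\]
Thus $p\le4/n^2$ exactly when $\bbE[W]\ge\big(1-\frac{n-3}n\big)\binom{n-1}2$.
\end{proof}

\section{Negative correlation for the MST on complete graphs}\label{sec:MST}

In this section $T$ is the MST of $K_n$, with $n\ge3$.

\subsection{Preliminaries}

Kruskal's algorithm \cite{Kruskal} builds $T$ from the forest with no edges. It scans the edges in increasing order of weight, and keeps those that join two different components of the current forest.

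\begin{definition}
A \emph{cluster} is a set $C\subset V$ with $2\le|C|\le n-1$ that is the vertex set of a component at some stage of the algorithm. We write $N_s$ for the number of clusters of size $s$.
\end{definition}

Each kept edge except the last creates one cluster, so
\begin{equation}\label{eq:total}
\sum_{s=2}^{n-1}N_s=n-2 .
\end{equation}
For any set $C$ with $2\le|C|\le n-1$, let $T_C$ be the MST of the complete graph on $C$. Let $\ell_C$ be the weight of the lightest edge leaving $C$, and let $x_C$ be the endpoint of that edge in $C$. Until that edge is scanned, the algorithm runs on $C$ as if there were no other vertices. The edge is then kept, and $C$ cannot be a component afterwards. Hence
\begin{equation}\label{eq:cluster}
C\text{ is a cluster}\quad\Longleftrightarrow\quad\text{every edge of $T_C$ has weight less than $\ell_C$}.
\end{equation}
In that case $T_C$ is a component of the forest, and the next edge attached to it is attached at $x_C$.

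\subsection{Proof of Theorem~\ref{thm:MST}}

We shall prove the following estimate.

\begin{proposition}\label{prop:W}
We have $\displaystyle\liminf_{n\to\infty}\bbE[W]/n\ge 4-2\zeta(3)>3/2$.
\end{proposition}

The first lemma expresses $\bbE[W]$ through the cluster sizes, and the second bounds the number of small clusters.

\begin{lemma}\label{lem:W}
We have $\displaystyle\bbE[W]=\sum_{s=2}^{n-1}\Big(2-\frac2s\Big)\bbE[N_s]$.
\end{lemma}

\begin{proof}
Count each adjacent pair when its heavier edge is kept. A new edge forms one pair with each earlier edge at either of its endpoints. An endpoint that was isolated contributes nothing, and each cluster $C$ receives a new edge exactly once, at $x_C$. Therefore
\[
W=\sum_{C\text{ a cluster}}\deg(x_C;T_C).
\]
Fix a set $C$ of size $s$, and condition on $\ell_C$ and on the weights inside $C$. This determines $T_C$ and, by \eqref{eq:cluster}, whether $C$ is a cluster. The lightest edge leaving $C$ is still equally likely to be any of the $s(n-s)$ edges leaving $C$, so $x_C$ is uniform in $C$. A tree on $s$ vertices has average degree $2-2/s$. Thus $C$ contributes $(2-2/s)\,\bbP[C\text{ is a cluster}]$ to $\bbE[W]$, and we sum over $C$.
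\end{proof}

\begin{lemma}\label{lem:Ns}
For $2\le s\le n-1$, we have $\displaystyle\bbE[N_s]\le\frac n{s^2}\Big(\frac n{n-s}\Big)^{s-1}$.
\end{lemma}

\begin{proof}
By Cayley's formula, $K_n$ contains $\binom ns s^{s-2}$ trees with $s$ vertices. Fix one of them, and let $k=s(n-s)$ be the number of edges leaving its vertex set. Its $s-1$ edges are all lighter than these $k$ edges with probability $\binom{k+s-1}{s-1}^{-1}\le(s-1)!/k^{s-1}$. By \eqref{eq:cluster},
\[
\bbE[N_s]\le\frac{n^s}{s!}\cdot s^{s-2}\cdot\frac{(s-1)!}{s^{s-1}(n-s)^{s-1}}
=\frac n{s^2}\Big(\frac n{n-s}\Big)^{s-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Fix $K\ge2$. By \eqref{eq:total}, $\sum_{s>K}N_s/s\le n/K$. The two lemmas and \eqref{eq:total} then give, as $n\to\infty$,
\[
\frac{\bbE[W]}n=\frac{2(n-2)}n-\frac2n\sum_{s=2}^{n-1}\frac{\bbE[N_s]}s
\ge2-2\sum_{s=2}^K\frac1{s^3}-\frac2K-o(1).
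\]
Let $K\to\infty$, and note that $\zeta(3)-1<\sum_{s\ge2}\frac1{(s-1)s(s+1)}=\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MST}]
By Proposition~\ref{prop:W}, $\bbE[W]>3n/2$ for all large $n$. Apply Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{Supplementary remarks}

\begin{remark}
Since $\sum_x\deg(x;T)^2=2W+2(n-1)$, Proposition~\ref{prop:W} says that the lower limit of $\bbE[\deg(x;T)^2]$ is at least $10-4\zeta(3)$. This is exactly the estimate that \cite{TZ} draws from the local limit.
\end{remark}

\begin{remark}\label{rem:Gupta}
Gupta's theorem for adjacent edges is also immediate from Lemma~\ref{lem:W}. Together with \eqref{eq:total}, the lemma gives $\bbE[W]<(n-2)(2-\frac2n)=\frac4n\binom{n-1}2$. As $K_n$ has $n\binom{n-1}2$ adjacent pairs, each lies in $T$ with probability less than $4/n^2$, for every $n\ge3$.

For non-adjacent edges and small $n$, the union bound is too weak. Gupta \cite{Gupta} shows that the component created when the number of components falls from $k$ to $k-1$ has expected reciprocal size at most $k/(2n)$. Using this for $3\le k\le n$ in Lemma~\ref{lem:W} yields $\bbE[W]\ge\frac3n\binom{n-1}2$, and hence his result for all $n\ge4$.
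\end{remark}

\section{The degree of a typical vertex in the UST on regular graphs}\label{sec:UST}

In this section $G$ is $d$-regular, $T$ is its UST, and $m(x)=\bbE[\deg(x;T)]$.

\subsection{Preliminaries}

We use three classical facts, valid on every finite connected multigraph with unit resistances; see \cite[Chapters 2 and 4]{LP}.

\begin{enumerate}
\item[(a)] \emph{The transfer-current theorem} \cite{BP}. For oriented edges $e,f$, let $Y(e,f)$ be the current along $f$ when a unit current enters at the tail of $e$ and leaves at its head. Then $Y$ is symmetric, $\bbP[e\in T]=Y(e,e)$, and for distinct edges
\[
\bbP[e,f\in T]=Y(e,e)Y(f,f)-Y(e,f)^2 .
\]
\item[(b)] \emph{Kirchhoff's formula and Dirichlet's principle.} For an edge $e$ with endpoints $x,y$ and any non-constant $g\colon V\to\mathbb R$,
\[
\bbP[e\in T]\ge\frac{(g(x)-g(y))^2}{\cE(g)},\qquad\text{where}\quad
\cE(g)=\sum_{\{u,v\}\in E}\big(g(u)-g(v)\big)^2 .
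\]
\item[(c)] \emph{Contraction.} Given $e\in T$, the remaining edges of $T$ form a UST of the contracted graph $G/e$.
\end{enumerate}

The first bound below is well known; see \cite[Eq.~(6)]{NP}. The second is needed only for sharpness.

\begin{lemma}\label{lem:test}
For every edge $e$, and every edge $f\ne e$ adjacent to $e$,
\[
\bbP[e\in T]\ge\frac2{d+1}\qquad\text{and}\qquad\bbP[e,f\in T]\ge\frac3{(d+1)^2}.
\]
\end{lemma}

\begin{proof}
Let $e=\{x,y\}$. The function $g=\mathbf 1_x-\mathbf 1_y$ has $\cE(g)=4+2(d-1)$, so (b) gives the first bound.

Let $f=\{x,z\}$ and $h=\mathbf 1_x+\mathbf 1_y-2\cdot\mathbf 1_z$. If $j\in\{1,2\}$ is the number of edges from $z$ to $\{x,y\}$, then
\[
\cE(h)=9j+4(d-j)+(2d-2-j)\le6(d+1).
\]
Since $h(x)=h(y)$, we may regard $h$ as a function on $G/e$, with the same energy. By (b) and (c), $\bbP[f\in T\mid e\in T]\ge\frac9{6(d+1)}$. Multiplying by the first bound gives the second.
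\end{proof}

\subsection{Proof of Theorem~\ref{thm:UST}}

The next two lemmas bound the two variances in \eqref{eq:split}.

\begin{lemma}\label{lem:local}
Every vertex $x$ satisfies $\Var\big(\deg(x;T)\big)\le m(x)-1$.
\end{lemma}

\begin{proof}
Let $e$ and $f$ range independently over the $d$ edges at $x$, oriented away from $x$. By (a),
\[
\Var\big(\deg(x;T)\big)=m(x)-\sum_{e,f}Y(e,f)^2 .
\]
For each $e$, the total current out of $x$ is $\sum_fY(e,f)=1$. So the $d^2$ numbers $Y(e,f)$ have sum $d$, and by Cauchy--Schwarz their squares have sum at least $1$.
\end{proof}

\begin{lemma}\label{lem:global}
We have $\Var\big(m(X)\big)<1$.
\end{lemma}

\begin{proof}
Put
\[
w(e)=\bbP[e\in T]-\frac2{d+1},\qquad A(x)=\sum_{e\ni x}w(e)=m(x)-\frac{2d}{d+1}.
\]
By Lemma~\ref{lem:test}, $w\ge0$. Since $m(x)\le d$, we have $0\le A(x)\le d-1$. Since $T$ has $n-1$ edges and $G$ has $nd/2$,
\[
\sigma:=\sum_{e\in E}w(e)=\frac n{d+1}-1 .
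\]
Let $S=\{x:A(x)>1\}$, and let $E(S)$ be the set of edges with both endpoints in $S$. The tree $T$ has at most $|S|$ edges in $E(S)$, so $\sum_{e\in E(S)}w(e)\le|S|$. In the sum $\sum_{x\in S}A(x)$, the edges of $E(S)$ are counted twice and all others at most once. Hence $\sum_{x\in S}A(x)\le\sigma+|S|$, that is,
\[
\sum_{x\in S}\big(A(x)-1\big)\le\sigma .
\]
Now $A(A-1)$ is at most $0$ outside $S$, and at most $(d-1)(A-1)$ on $S$. As $\sum_xA(x)=2\sigma$, we obtain
\[
\sum_{x\in V}A(x)^2\le2\sigma+(d-1)\sigma=(d+1)\sigma<n .
\]
Therefore $\Var(m(X))=\Var(A(X))\le\bbE[A(X)^2]<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UST}]
We have $\bbE[m(X)]=2-2/n$. So the first term on the right of \eqref{eq:split} is less than $4$. The second is less than $1$ by Lemma~\ref{lem:local}, and the third is less than $1$ by Lemma~\ref{lem:global}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

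We use the following graphs, due to Tang and Zhang \cite{TZ}.

\begin{example}\label{ex}
Let $d\ge3$ be odd. From $K_{d+2}$, remove two edges at a vertex $o$, and remove a perfect matching of the $d-1$ vertices not on those two edges. In the resulting block, $o$ has degree $d-1$ and all other vertices have degree $d$. The block is connected, since each of its components has at least $d$ vertices and $2d>d+2$. Take $d$ disjoint blocks, and join a new vertex $c$ to each copy of $o$. This gives a connected, simple, $d$-regular graph $G_d$ on $(d+1)^2$ vertices, in which every edge at $c$ is a bridge.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Sum the bounds of Lemma~\ref{lem:test} over the edges at a vertex $x$, and over the ordered pairs of distinct edges at $x$. This gives
\[
\bbE\big[\deg(x;T)^2\big]\ge b_d:=\frac{2d}{d+1}+\frac{3d(d-1)}{(d+1)^2},
\]
and $b_d\to5$ as $d\to\infty$. In $G_d$, every spanning tree contains all $d$ edges at $c$. Using the bound $b_d$ at the other $d(d+2)$ vertices, we get
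\[
\bbE\big[\deg(X;T)^2\big]\ge\frac{d^2+d(d+2)\,b_d}{(d+1)^2}\longrightarrow6
\]
as $d\to\infty$ through odd values.
\end{proof}

\begin{remark}
The assumption that $G$ is simple, also made in the proofs of \cite{TZ}, cannot be dropped. In Example~\ref{ex}, replace each block by a triangle in which the two sides at $o$ have multiplicity $(d-1)/2$ and the third has multiplicity $(d+1)/2$. The result is a $d$-regular multigraph on $3d+1$ vertices, with second moment at least $d^2/(3d+1)$.
\end{remark}

\end{document}
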